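\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}
\title[Discount mean field games in random media]{On the critical dimension for first-order discount mean field games in random media}
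\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing discount problem for first-order mean field games with a
local monotone coupling and a Hamiltonian of mechanical type, in a random medium
with finite range of dependence. The density always converges. For the normalized
value function we give a necessary and sufficient condition for convergence,
valid when the support of the density is either insulating or conducting.
In dimensions $d\ge3$ the whole family converges, and we characterize the limit.
In dimensions $d\le2$, if the support is insulating and the mass fluctuates,
the family diverges almost surely and all its limits in law grow linearly.
In a planar model built on bond percolation, the limit exists exactly when the
percolation parameter is at least $1/2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the discount mean field game system
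\begin{equation}\label{DP}
\begin{cases}
\e u^\e+H(x,Du^\e)=f(m^\e)&\text{in }\R^d,\\
\e m^\e-\div(m^\e D_pH(x,Du^\e))=\e&\text{in }\R^d,
\end{cases}
\end{equation}
where $0<\e<1/2$, the coupling $f$ is increasing, and the Hamiltonian $H$ is
random and stationary in $x$. The unknowns are the value function $u^\e$ and the
density $m^\e$. The associated ergodic problem is
\begin{equation}\label{EP}
\begin{cases}
H(x,Du)=f(m)+\lambda&\text{in }\R^d,\\
-\div(mD_pH(x,Du))=0&\text{in }\R^d.
\end{cases}
\end{equation}

Mean field games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and
Caines \cite{HMC}. First-order systems with a local coupling require a weak
notion of solution, and we use the variational one of Cardaliaguet and Graber
\cite{CG}. Problem \eqref{EP} determines $m$ and $\lambda$, but it leaves much
freedom to $u$ as soon as $m$ vanishes somewhere. The \emph{vanishing discount
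problem} asks whether $u^\e$, normalized by a constant, nevertheless has a limit
as $\e\to0$.

For a single convex Hamilton--Jacobi equation on the torus the limit always exists
\cite{DFIZ,MTr}, while without convexity it may not \cite{Z}. Noncompact settings
are treated in \cite{IS,Da}. For correctors in random media, and their relation
with limits in law of discounted solutions, see \cite{LS,CS}. For second-order
mean field games we refer to \cite{CP}, and for first-order games with a nonlocal
coupling to \cite{IMWX}. System \eqref{DP} on the torus was first considered in
\cite{GMT}. Mitake and Terai \cite{MT} constructed its weak solution, showed that
every limit point minimizes $\int(u-\int u)\,m\,dx$ among the solutions to
\eqref{EP}, and deduced convergence in an example. Terai \cite{T} then gave a
criterion for this minimizer to be unique, which yields convergence on the circle
and for a specific Hamiltonian in higher dimensions. These results suggest that
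convexity and monotonicity are enough to force convergence.

We show that this is not so once the medium is disordered, and we identify what
decides the matter. To our knowledge, \eqref{DP} has not been studied in random
media, and no example of nonconvergence was known for it. The mechanism is as
follows. Agents enter uniformly and settle according to $m$, so the selected
solution is a Kantorovich potential between $1$ and $m$. In a cube of side $L$
these two masses differ by about $L^{d/2}$, and the difference has to cross a
boundary of area $L^{d-1}$. For $d\le2$ the resulting flux is unbounded as more
and more scales contribute. If it must pass through the region $\{m=0\}$, it
tilts $u^\e$, in a direction which depends on ever more distant parts of the medium.

This effect is due to the coupling. If $H=\frac12|p|^2+V$ and $m$ is frozen, the
solution of $\e v+H(x,Dv)=f(m)+\lambda$ is the discounted value for the
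nonnegative running cost $\frac12|\dot x|^2+(\lambda-V)_+$, and it converges
monotonically in every dimension.

\subsection{Assumptions}

Let $(\Omega,\Pb)$ be a standard probability space with an ergodic measure
preserving action $(T_z)_{z\in\Z^d}$. A measurable function $g(x,\omega)$ is
\emph{stationary} if $g(x+z,\omega)=g(x,T_z\omega)$. We usually omit $\omega$.
With $Q=[0,1)^d$, we write
\[
\M[g]=\E\int_Qg\,dx,\qquad \|g\|_k=\M[|g|^k]^{1/k},\qquad
\langle g\rangle=g-\int_Qg\,dx .
\]
The corresponding spaces of stationary functions are $L^k_\st$ and $W^{1,k}_\st$.
We denote the heat semigroup by $S_t=e^{t\Delta}$, and give $C(\R^d)$ the topology
of locally uniform convergence. The following conditions are always in force.

\begin{enumerate}[label=(H\arabic*)]
\item $f(m)=m^{q-1}$ for some $q>1$.
\item $H(\cdot,p)$ is stationary, $H$ and $D_pH$ are continuous in $(x,p)$, and
$H$ is strictly convex in $p$. For some $r>1$ and $C_0\ge1$, the functions
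$V(x)=H(x,0)$ and $K(x,p)=H(x,p)-V(x)$ satisfy
\[
|V|+|DV|\le C_0,\qquad C_0^{-1}|p|^r\le K(x,p)\le C_0|p|^r .
\]
\item There is $\ell_0$ such that the restrictions of $V$ to two sets at distance
at least $\ell_0$ are independent.
\end{enumerate}

Put $q'=q/(q-1)$ and $s=q'r$. We define $\lambda\in\R$ and $m$ by
\[
m=(V-\lambda)_+^{q'-1},\qquad \M[m]=1 .
\]
We also assume that $\M[(\lambda-V)_+]>0$. Otherwise $Du^\e\to0$ by
Proposition \ref{stab}, and there is nothing to select. The fluctuation of the
mass is measured by
\[
\sigma^2=\lim_{L\to\infty}L^{-d}\operatorname{Var}\int_{[0,L)^d}m\,dx .
\]
Periodic media have $\sigma=0$.

For $\eta\ge0$, a Lipschitz function $\phi$ is an \emph{$\eta$-subsolution} if
$K(x,D\phi)\le(\lambda-\eta-V)_+$ a.e. For $\eta=0$ we just say subsolution; the
condition then reads $H(x,D\phi)\le f(m)+\lambda$. It forces $D\phi=0$ a.e.\ in
$\{m>0\}$, so that $(\phi,m,\lambda)$ is a weak solution to \eqref{EP} in the
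sense of \cite{CG,MT}. Set
\begin{align*}
\cE&=\{u \mid u=\langle u\rangle\text{ is a subsolution, $Du$ is stationary, }\M[Du]=0\},\\
\cP_\eta&=\{\M[Dv]\mid v\text{ is an $\eta$-subsolution, $Dv$ is stationary}\}.
\end{align*}
The elements of $\cE$ are almost surely sublinear. The set $\cP_0$ of admissible
slopes is the flat part of the effective Hamiltonian of $H-f(m)$.

We distinguish two regimes for the support of $m$. Let $\tau_\delta$ be the length
distance on $\R^d$ with weight $(\lambda-V)_+^{1/r}+\delta$.
\begin{enumerate}
\item[(I)] \emph{Insulating.} The probability that a connected subset of
$\{V\ge\lambda\}$ joins $[-L,L]^d$ to $\partial[-3L,3L]^d$ has lower limit zero
as the integer $L$ tends to infinity.
\item[(C)] \emph{Conducting.} For every $\alpha>0$ there are $N,C>0$ such that
$\E\,\tau_\delta(x,y)\le C|x-y|^\alpha$ whenever $|x-y|\ge1$ and $\delta=|x-y|^{-N}$.
\end{enumerate}
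Condition (I) is the usual criterion for subcritical percolation. Condition (C)
asks for paths of polynomial length and subpolynomial cost. The two exclude each
other by Lemma \ref{fpp}. If $d=1$, then (I) holds by ergodicity.

\begin{definition}
A pair $(u^\e,m^\e)\in W^{1,s}_\st\times L^q_\st$ with $m^\e\ge0$ is a
\emph{weak solution} to \eqref{DP} if, almost surely,
$\e u^\e+H(x,Du^\e)\le f(m^\e)$ a.e., equality holds a.e.\ in $\{m^\e>0\}$, and
the second equation holds in the sense of distributions.
\end{definition}

\subsection{Main results}

The density and the ergodic constant are recovered in all cases.

\begin{theorem}[Well-posedness and stability]\label{T1}
System \eqref{DP} has a unique weak solution. There are $C,\gamma>0$ such that
\[
\|\e u^\e+\lambda\|_{q'}+\|f(m^\e)-f(m)\|_{q'}\le C\e^\gamma,\qquad \|Du^\e\|_s\le C,
\]
and the laws of $\langle u^\e\rangle$ are tight in $C(\R^d)$.
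\end{theorem}

Our central result concerns the value function.

\begin{theorem}[Convergence criterion]\label{T2}
Assume {\rm(I)} or {\rm(C)}. Then $\langle u^\e\rangle$ converges in probability
in $C(\R^d)$ as $\e\to0$ if and only if
\begin{equation}\label{good}
d\ge3,\quad\text{or}\quad\sigma=0,\quad\text{or}\quad{\rm(C)}\text{ holds}.
\end{equation}
If \eqref{good} fails, then for every deterministic sequence $\e_n\to0$ the
sequence $\langle u^{\e_n}\rangle$ does not converge in probability, and it
diverges almost surely.
\end{theorem}

When the limit exists, it is determined by the analogue of the functional of \cite{MT}.

\begin{theorem}[Selection]\label{T3}
Assume {\rm(I)} or {\rm(C)}, and assume \eqref{good}. The limit
\[
J(u)=\lim_{t\to\infty}\M[(u-S_tu)\,m]
\]
exists for all $u\in\cE$, and $J$ has a unique minimizer $\bar u\in\cE$. Almost
surely, $\bar u$ is a viscosity solution to
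\begin{equation}\label{HJ}
H(x,Du)=f(m)+\lambda\quad\text{in }\R^d .
\end{equation}
Moreover, $Du^\e\to D\bar u$ in $L^s_\st$ and $\langle u^\e\rangle\to\bar u$ in
probability in $C(\R^d)$.
\end{theorem}

In the remaining cases no limit point is sublinear. A probability measure
$\widetilde\Pb$ on $\Omega\times C(\R^d)$ is called a \emph{limit law} if, along
some sequence $\e_n\to0$, we have
$\E[\Psi(\omega,\langle u^{\e_n}\rangle)]\to\int\Psi\,d\widetilde\Pb$ for every
bounded measurable $\Psi$ which is continuous in its second variable. By
tightness, every sequence has a subsequence with a limit law.

\begin{theorem}[Limit points in the plane]\label{T4}
Let $d=2$ and $\sigma>0$, and assume {\rm(I)}. For small $\e$, the quantity
$\M[u^\e(1-m)]$ is comparable to $\sqrt{\log(1/\e)}$. Under any limit law,
almost surely, $u$ is a viscosity solution to \eqref{HJ} and
\[
u(x)=P\cdot x+o(|x|)\quad\text{for a random vector}\quad
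P\in\cP_0\setminus\bigcup_{\eta>0}\operatorname{int}\cP_\eta .
\]
In particular, $|P|$ is bounded below by a positive constant.
\end{theorem}

Thus $P\in\partial\cP_0$ whenever $\bigcup_{\eta>0}\cP_\eta$ is dense in $\cP_0$.
On the line the limit law is unique and explicit.

\begin{theorem}[Limit points on the line]\label{T5}
Let $d=1$ and $\sigma>0$. Let $p_-(x)\le0\le p_+(x)$ be the roots of
$K(x,p)=(\lambda-V(x))_+$, and let $u_\pm=\langle u_\pm\rangle$ be their
primitives. There are events $A_\e$ such that
\[
\langle u^\e\rangle-\mathbf 1_{A_\e}u_+-\mathbf 1_{A_\e^c}u_-\to0
\quad\text{in probability in }C(\R).
\]
For every event $A$ we have $\Pb(A_\e\cap A)\to\pi_+\Pb(A)$, where
$\pi_+\in(0,1)$ is given by $\pi_+\M[p_+]+(1-\pi_+)\M[p_-]=0$.
\end{theorem}

Finally, here is a model in which the hypotheses can be checked. Open each edge
of $\Z^d$ independently with probability $\mathsf p\in(0,1)$, and let
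$\mathcal O\subset\R^d$ be the union of $\Z^d$ and the open edges. Take
\begin{equation}\label{model}
f(m)=m,\qquad H(x,p)=\tfrac12|p|^2+V(x),\qquad
V(x)=a\bigl(\tfrac14-\dist(x,\mathcal O)\bigr),
\end{equation}
with $a>0$ chosen so that $\M[V_+]=1$.

\begin{corollary}\label{cor}
In the model \eqref{model}, $\langle u^\e\rangle$ diverges for all $\mathsf p$ if
$d=1$. If $d=2$, it converges in probability if and only if $\mathsf p\ge1/2$,
and for $\mathsf p<1/2$ the slope $P$ lies on $\partial\cP_0$. If $d\ge3$, it
converges in probability for every noncritical $\mathsf p$.
\end{corollary}

We do not treat Hamiltonians which are not minimal at $p=0$, and we do not claim
that every medium satisfies (I) or (C).

Several ideas come from earlier work. The variational scheme follows
\cite{CG,MT}, and the uniqueness argument in Lemma \ref{uniq} is that of \cite{T}.
The critical role of dimension two is familiar from random field models \cite{AW}
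and from optimal matching \cite{AKT}. The test function in Lemma \ref{akt} is
built as in \cite{AST}, and playing $\sqrt{\log t}$ against $o(\sqrt{\log t})$ is
the strategy of \cite{HMO} for stationary matchings. Lemma \ref{fpp} is a
renormalization argument of the kind used in first passage percolation \cite{K}.

The paper is organized as follows. Theorem \ref{T1} is proved in
Section \ref{s2}. Section \ref{s3} provides subsolutions in the insulating regime.
Section \ref{s4} contains the proof of Theorem \ref{T3}, and Section \ref{s5}
those of Theorems \ref{T4}, \ref{T5} and \ref{T2}. The example is treated in
Section \ref{s6}.

\section{Well-posedness and stability}\label{s2}

Replacing $H$ by $H-\lambda$ and $u^\e$ by $u^\e+\lambda/\e$, we assume from now
on that $\lambda=0$. We write
\[
\rho=m-1,\qquad V_-=\max\{-V,0\},\qquad [a]_k=\max\{-k,\min\{a,k\}\}.
\]
The positive constants $c,C,\gamma$ may change from line to line, and do not
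depend on $\e$ or $t$.

We use the following standard facts. The mean $\M$ is invariant under all
translations of $\R^d$, and $\M[D\phi]=0$ for $\phi\in W^{1,1}_\st$. The operators
$S_t$ are symmetric contractions, and $S_tg\to\M[g]$ in $L^k_\st$ for $k<\infty$.
By the ergodic theorem and the Arzel\`a--Ascoli theorem, a function $v$ with a
bounded stationary gradient satisfies
\begin{equation}\label{slope}
v(x)=\M[Dv]\cdot x+o(|x|)\quad\text{almost surely}.
\end{equation}
If such a $v$ is itself stationary, then $\M[Dv]=\lim_k\M[D[v]_k]=0$, whether or
not $v$ is integrable.

\subsection{Optimization problem}
Let $F^*(a)=a_+^{q'}/q'$ and
\[
\mathcal A^\e(\phi)=\M\bigl[F^*(\e\phi+H(x,D\phi))-\e\phi\bigr],\qquad\phi\in W^{1,s}_\st .
\]

\begin{proposition}\label{exist}
The functional $\mathcal A^\e$ has a unique minimizer $u^\e$, and
$\|\e u^\e\|_\infty+\|Du^\e\|_s\le C$. Together with
$m^\e=(\e u^\e+H(x,Du^\e))_+^{q'-1}$, it is the unique weak solution to \eqref{DP}.
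\end{proposition}

\begin{proof}
The convex function $a\mapsto F^*(a+V)-a$ is minimal at $a=1-V$, and $K\ge0$.
Hence replacing $\phi$ by $[\phi]_{(1+C_0)/\e}$ does not increase $\mathcal A^\e$.
For a function truncated in this way, $\mathcal A^\e(\phi)\le\mathcal A^\e(0)$
implies $\|D\phi\|_s\le C$. As $\mathcal A^\e$ is convex and continuous, there is
a minimizer with the stated bounds.

If $u_1,u_2$ are minimizers, then $(\e u_i+H(x,Du_i))_+$ does not depend on $i$,
by the strict convexity of $F^*$ on $[0,\infty)$. This quantity is then the same
for $\max\{u_1,u_2\}$. Minimality gives $\M[\max\{u_1,u_2\}]\le\M[u_i]$, so $u_1=u_2$.

Since $|D_pH|\le C|p|^{r-1}$, the functional is differentiable, and minimality is
equivalent to
\[
\M[\e(m^\e-1)\phi+m^\e D_pH(x,Du^\e)\cdot D\phi]=0\quad\text{for all }\phi\in W^{1,s}_\st .
\]
Taking $\phi=\sum_z\zeta(x-z)b(T_z\omega)$ with $\zeta\in C_c^\infty$ and
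$b\in L^\infty(\Omega)$ gives the second equation of \eqref{DP}. Conversely, test
that equation with $\phi\zeta$, where $\sum_z\zeta(\cdot-z)=1$, and take
expectations. The conditions on the first equation are equivalent to the formula
for $m^\e$.
\end{proof}

\subsection{Fluctuations of the density}
Set
\[
h_t=\int_0^tS_\theta\rho\,d\theta,\qquad \xi_t=Dh_t .
\]
Then $\rho-S_t\rho=-\div\xi_t$, and therefore
\begin{equation}\label{ibp}
\M[\phi\rho]=\M[D\phi\cdot\xi_t]+\M[\phi\,S_t\rho]\qquad\text{for }\phi\in W^{1,1}_\st .
\end{equation}
Note that $\xi_t$ is uniformly bounded for $t\le2$.

\begin{lemma}\label{fluct}
Let $1\le k<\infty$ and $t\ge2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\|S_t\rho\|_k+t^{1/2}\|DS_t\rho\|_k\le C_kt^{-d/4}$.
\item If $d=2$, then $\|\xi_t\|_k\le C_k\sqrt{\log t}$ and
$\M[h_t\rho]=\frac{\sigma^2}{4\pi}\log t+O(1)$.
\item If $d\ge3$ or $\sigma=0$, then $\xi_t$ has a limit $\xi$ in $L^k_\st$ as $t\to\infty$.
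\end{enumerate}
\end{lemma}

\begin{proof}
The function $\E\rho$ is periodic with zero average, so its heat flow decays
exponentially. Let $\tilde\rho=\rho-\E\rho$. For a kernel $G$, split the integral
$G*\tilde\rho(x)$ over unit cubes. By (H3), the terms form a bounded number of
families of independent centered variables. Hoeffding's inequality gives
\[
\|G*\tilde\rho\|_k\le C_k\|G\|_{L^2(\R^d)} .
\]
Applying this to the heat kernel $\Phi_t$ and to $D\Phi_t$ proves (i). If $d=2$,
Plancherel's theorem gives $\|\int_1^tD\Phi_\theta\,d\theta\|_{L^2}^2\le C\log t$,
and the first part of (ii) follows.

The covariance $\Gamma(y)=\M[\tilde\rho\,\tilde\rho(\cdot+y)]$ has compact support
and integral $\sigma^2$. Hence
\begin{equation}\label{cov}
\M[\rho\,S_t\rho]=\int\Phi_t\Gamma\,dy+O(e^{-ct})=(4\pi t)^{-d/2}\bigl(\sigma^2+O(t^{-1})\bigr).
\end{equation}
Integration in $t$ completes the proof of (ii).

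For $d\ge3$, (i) shows that $\|DS_t\rho\|_k$ is integrable in $t$. If $d=2$ and
$\sigma=0$, then \eqref{cov} gives
$\|DS_t\rho\|_2\le Ct^{-1/2}\|S_{t/2}\rho\|_2\le Ct^{-3/2}$, and interpolation
with (i) gives integrability for every $k$. If $d=1$, let $X_i=\int_i^{i+1}\rho\,dx$
and $Y_i=\sum_{j\ge i}\E[X_j\mid X_l,\ l<i]$. This sum has boundedly many nonzero
terms. The variables $X_i+Y_{i+1}-Y_i$ are stationary martingale differences, so
their variance is $\sigma^2$. If $\sigma=0$ they vanish, and
$\zeta(x)=Y_0-\int_0^x\rho$ is bounded and stationary. Then
$\xi_t=\zeta-S_t\zeta$ converges.
\end{proof}

\subsection{Stability}
Minimizing $\mathcal A^\e$ is the same as minimizing
\[
\cJ^\e(\phi)=\e^{-1}\cD^\e(\phi)+\M[\phi\rho],\qquad
\cD^\e(\phi)=\M\bigl[F^*(\e\phi+H(x,D\phi))-F^*(V)-\e m\phi\bigr].
\]
Let $\beta(a,b)=F^*(a)-F^*(b)-b^{q'-1}(a-b)\ge0$ for $a,b\ge0$. With
$a=\e\phi+H(x,D\phi)$, we have
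\begin{equation}\label{D}
\cD^\e(\phi)=\M\bigl[\beta(a_+,V_+)+m\,a_-+mK(x,D\phi)\bigr]\ge0 .
\end{equation}
Put $\nu=\min\{2,q'\}>1$. The function $F^*$ is nondecreasing and locally
$C^{1,\nu-1}$. Hence, if $\e|\phi|\le C$ and $K(x,D\phi)\le V_-+e$ with
$0\le e\le C$, then
\begin{equation}\label{Dup}
\cD^\e(\phi)\le C\|\e\phi\|_\infty^\nu+C\|e\|_1 .
\end{equation}

\begin{proposition}\label{stab}
The function $e_\e=|f(m^\e)-V_+|+|\e u^\e|$ satisfies
\begin{equation}\label{almost}
\|e_\e\|_{q'}\le C\e^\gamma,\qquad K(x,Du^\e)\le V_-+e_\e .
\end{equation}
Consequently, $|Du^{\e_n}|^s$ is uniformly integrable whenever $\e_n\to0$, and
every weak limit of $Du^{\e_n}$ in $L^s_\st$ is the gradient of an element of $\cE$.
\end{proposition}

\begin{proof}
By Lemma \ref{fluct}(i), $\|\xi_t\|_{s'}\le Ct^{1/4}$ and $\|S_t\rho\|_1\le Ct^{-1/4}$.
Thus \eqref{ibp} with $t=\e^{-2}$ gives
\begin{equation}\label{crude}
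|\M[u^\e\rho]|+\bigl|\M[\,|u^\e|\rho\,]\bigr|\le C\e^{-1/2}.
\end{equation}
Since $\cJ^\e(u^\e)\le\cJ^\e(0)=0$, we get $\cD^\e(u^\e)\le C\e^{1/2}$.

We have $\beta(a,b)\ge c(a+b)^{q'-2}|a-b|^2$. For $b\le C_0$ and $0<\delta<1$,
this implies $|a-b|^{q'}\le\delta^{q'}+C\delta^{-2}\beta(a,b)$. Choosing
$\delta=\e^{1/8}$ and using \eqref{D}, we obtain $\|f(m^\e)-V_+\|_{q'}\le C\e^\gamma$.

Next, with $a=\e u^\e+H(x,Du^\e)$, we have
$m|\e u^\e|\le m\,(|a_+-V_+|+a_-+K(x,Du^\e))$. So $\M[m|\e u^\e|]\le C\e^\gamma$.
By \eqref{crude}, the weight $m$ may be replaced by $1$. As $\e u^\e$ is bounded,
the first estimate in \eqref{almost} follows. The second one is the identity
$K(x,Du^\e)=a-V-\e u^\e$ combined with $a\le f(m^\e)$.

Finally, $|Du^\e|^s\le C(1+e_\e^{q'})$, and the convex functional
$g\mapsto\M[(K(x,g)-V_-)_+]$ is weakly lower semicontinuous. Weak limits are also
curl free and have mean zero.
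\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Only tightness remains. Regard $\e u^\e$ as a given bounded function. Then $u^\e$
solves an equation $\div\mathbf a(x,Du^\e)=\mathbf b(x,Du^\e)$ with
\[
\mathbf a(x,p)\cdot p\ge c|p|^s-C,\qquad |\mathbf a(x,p)|+|\mathbf b(x,p)|\le C(1+|p|^{s-1}).
\]
For such equations, Serrin's local boundedness and H\"older estimates \cite{S}
(Morrey's inequality if $s>d$) and the Poincar\'e inequality give, for large $L$,
\[
\|\langle u^\e\rangle\|_{C^{0,\gamma}(B_L)}\le C_L\bigl(1+\|Du^\e\|_{L^s(B_{2L})}\bigr).
\]
The right-hand side is bounded in $L^s(\Omega)$.
\end{proof}

\section{Subsolutions in the insulating regime}\label{s3}

In this section we assume (I). For $\eta_0>0$, let $\tau^*$ be the length
pseudodistance with weight $(C_0^{-1}(V_--\eta_0)_+)^{1/r}$. If
$|\phi(x)-\phi(y)|\le\tau^*(x,y)$ for all $x,y$, then both $\phi$ and $-\phi$ are
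$\eta_0$-subsolutions.

\begin{lemma}\label{fpp}
There are $\eta_0,c_1>0$ such that the stationary Lipschitz function
\[
R(x)=\sup_{y}\{c_1|x-y|-\tau^*(x,y)\}
\]
has exponential tails, uniformly in $x$.
\end{lemma}

\begin{proof}
For an integer $L\ge\ell_0$, let $\Lambda_z=2Lz+[-L,L]^d$ and
$\Lambda_z'=2Lz+[-3L,3L]^d$. Call $z$ \emph{bad} if
$\tau^*(\Lambda_z,\partial\Lambda'_z)<\eta_0$. This event depends only on $V$ in
$\Lambda'_z$, and it decreases as $\eta_0\downarrow0$. If it occurs for all
$\eta_0$, a Hausdorff limit of crossing paths is a connected subset of
$\{V\ge0\}$ joining $\Lambda_z$ to $\partial\Lambda_z'$. By (I), we can thus choose
$L$ and then $\eta_0$ so that its probability $\pi_0$ is as small as we like.

Join $z$ and $z'$ if $|z-z'|_\infty=1$. There are at most $C_d^n$ connected sets of
$n$ sites containing a given site. Sites in the same class modulo $4\Z^d$ are bad
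independently. Hence the probability that one of these sets has at least $n/2$
bad sites is at most $(2C_d)^n\pi_0^{n/(2\cdot4^d)}$, which is less than $e^{-n}$
for small $\pi_0$.

Let $|x-y|>6L\sqrt d$. A path from $x$ to $y$ meets a connected family of
$n\ge|x-y|/(2L\sqrt d)$ boxes $\Lambda_z$. It crosses each of the corresponding
annuli $\Lambda_z'\setminus\Lambda_z$, and no point lies in more than $4^d$ of them.
If half of these sites are not bad, its $\tau^*$-length is at least
$\eta_0n/(2\cdot4^d)$. So, outside an event of probability $Ce^{-c\ell}$, we have
$\tau^*(x,y)\ge c_1|x-y|$ for all $y$ with $|x-y|\ge\ell$.
\end{proof}

For a $c_1$-Lipschitz function $\psi$, define
\[
\Pi\psi(x)=\inf_y\{\psi(y)+\tau^*(x,y)\}.
\]
Then $\pm\Pi\psi$ are $\eta_0$-subsolutions, and
\begin{equation}\label{Pi}
\max\{\psi-R,\inf\psi\}\le\Pi\psi\le\psi .
\end{equation}
The operator $\Pi$ commutes with lattice shifts and with the addition of
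constants. Hence $\psi-\Pi\psi$ is stationary whenever $D\psi$ is. Taking $\psi$
linear shows that
\begin{equation}\label{ball}
B_{c_1}\subset\cP_{\eta_0}.
\end{equation}

\begin{lemma}\label{hat}
Let $v$ have a bounded stationary gradient of mean zero. There is $\hat v$ such
that $\pm\hat v$ are $\eta_0$-subsolutions and $v-\hat v$ is stationary. The same
holds on any ergodic extension of $(\Omega,\Pb)$.
\end{lemma}

\begin{proof}
By \eqref{slope}, $\psi(x)=\inf_y\{v(y)+c_1|x-y|\}$ is finite. It is
$c_1$-Lipschitz, and $v-\psi$ is stationary. Take $\hat v=\Pi\psi$.
\end{proof}

\section{Selection and convergence}\label{s4}

We work under the assumptions of Theorem \ref{T3}. For $u\in\cE$, the function
$u-S_tu=-\int_0^t\div S_\theta Du\,d\theta$ is stationary with mean zero, and
\[
\M[(u-S_tu)\,m]=\M[Du\cdot\xi_t].
\]
If (C) holds, then $d\ge2$. Moreover, $|u(x)-u(y)|\le C\tau_\delta(x,y)$, so
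$\|u(\cdot+y)-u\|_1\le C_\alpha|y|^\alpha$ for all $y$ and all $\alpha\in(0,1)$.
Integrating against $\Phi_t$ and $D\Phi_t$, we find in this case
\begin{equation}\label{growth}
\|u-S_tu\|_1\le C_\alpha t^{\alpha/2},\qquad \|S_tDu\|_1\le C_\alpha t^{(\alpha-1)/2}.
\end{equation}

\subsection{Selection criterion}

\begin{lemma}\label{lower}
The limit $J(u)$ exists for every $u\in\cE$. If $\e_n\to0$ and
$Du^{\e_n}\rightharpoonup Du$ in $L^s_\st$, then $\M[u^{\e_n}\rho]\to J(u)$.
\end{lemma}

\begin{proof}
If $d\ge3$ or $\sigma=0$, then Lemma \ref{fluct}(iii) and \eqref{ibp} give
$J(u)=\M[Du\cdot\xi]$ and $\M[u^\e\rho]=\M[Du^\e\cdot\xi]$, which proves the claim.
So assume $d=2$ and (C). We first show that
\begin{equation}\label{ir}
\|S_tDu^\e\|_1\le C(t^{-1/4}+\e^\gamma)\qquad\text{for }t\ge1 .
\end{equation}
Take $N$ from (C) with $\alpha=1/2$. Let $|y|\ge1$ and $\delta=|y|^{-N}$, and let
$v$ be the mollification of $u^\e$ at scale $\delta^r$. Then $\|u^\e-v\|_1\le C$.
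By \eqref{almost} and the Lipschitz continuity of $V$,
\[
|Dv(x)|\le C\bigl(V_-(x)^{1/r}+\delta\bigr)+C\delta^{-2r}\int_{B_1(x)}e_\e^{1/r}.
\]
An almost optimal path for $\tau_\delta(x,x+y)$ has Euclidean length at most
$\ell=C|y|/\delta$. Integrating along it,
\[
|v(x+y)-v(x)|\le C\tau_\delta(x,x+y)+C\ell\,\delta^{-2r}\int_{B_{\ell+1}(x)}e_\e^{1/r}.
\]
Thus $\|u^\e(\cdot+y)-u^\e\|_1\le C|y|^{1/2}+C|y|^{C}\e^\gamma$. This is at most
$C|y|^{1/2}$ as long as $|y|$ is below a small negative power of $\e$. The
left-hand side is subadditive in $y$ and bounded by $C|y|$. Hence it is at most
$C(|y|^{1/2}+\e^\gamma|y|)$ for all $y$. Integration against $D\Phi_t$ gives \eqref{ir}.

Fix $\kappa\in(1,s)$. By interpolation between \eqref{ir} and $\|Du^\e\|_s\le C$,
and by Lemma \ref{fluct}(i), we have for $t\ge4$
\[
\Bigl|\frac d{dt}\M[Du^\e\cdot\xi_t]\Bigr|
\le\|S_{t/2}Du^\e\|_\kappa\,\|DS_{t/2}\rho\|_{\kappa'}
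\le C\,\frac{t^{-\gamma}+\e^\gamma}{t}.
\]
For $u\in\cE$, \eqref{growth} gives the same bound without $\e^\gamma$, so $J(u)$
exists. Integrating up to $\e^{-4}$ and using \eqref{ibp} at that time, we get
\[
\bigl|\M[u^\e\rho]-\M[Du^\e\cdot\xi_t]\bigr|\le Ct^{-\gamma}+C\e^\gamma\log(1/\e)
\qquad\text{for }4\le t\le\e^{-4}.
\]
Let first $\e=\e_n\to0$ and then $t\to\infty$.
\end{proof}

\begin{lemma}\label{upper}
For every $u\in\cE$, we have $\limsup_{\e\to0}\cJ^\e(u^\e)\le J(u)$.
\end{lemma}

\begin{proof}
The difficulty is that $u$ need not be stationary. Suppose first that (I) holds.
Then $d\ge3$ or $\sigma=0$, so $\xi$ exists. For $\delta\in(0,1)$, apply
Lemma \ref{hat} to $v=(1-\delta)u/\delta$. The function
\[
\phi=\delta(v-\hat v)=(1-\delta)u+\delta(-\hat v)
\]
is stationary. It is a subsolution by convexity, and $|D\phi-Du|\le C\delta$. Its
truncations are bounded subsolutions, so \eqref{Dup} gives
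\[
\limsup_{\e\to0}\cJ^\e(u^\e)\le\M\bigl[[\phi]_k\,\rho\bigr]=\M\bigl[D[\phi]_k\cdot\xi\bigr].
\]
We conclude by letting $k\to\infty$ and $\delta\to0$.

Suppose now that (C) holds. Choose $\alpha>0$ with $(1-3\alpha)\nu>1$, and set
\[
t=\e^{-4},\qquad k=\e^{-3\alpha},\qquad\phi=[u-S_tu]_k .
\]
The gradient of $\phi$ is bounded, and $K(x,D\phi)\le V_-+C|S_tDu|$. By
\eqref{Dup} and \eqref{growth},
\[
\cD^\e(\phi)\le C\e^{(1-3\alpha)\nu}+C\e^{2-2\alpha}=o(\e).
\]
Also by \eqref{growth}, the set $\{|u-S_tu|\ge k\}$ has density at most
$C\e^\alpha$, whence $\|D\phi-Du\|_2\le C\e^{\alpha/2}$. Since $d\ge2$, we have
$\|\xi_t\|_2\le C\sqrt{\log t}$ and $k\|S_t\rho\|_1\to0$. Therefore \eqref{ibp} yields
$\M[\phi\rho]=\M[Du\cdot\xi_t]+o(1)\to J(u)$.
\end{proof}

\subsection{Convergence result}

\begin{lemma}\label{uniq}
A minimizer of $J$ on $\cE$ is almost surely a viscosity solution to \eqref{HJ}.
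There is at most one minimizer.
\end{lemma}

\begin{proof}
Let $u$ be a minimizer. It is a viscosity subsolution, as $H$ is convex. Fix an
open ball $B$ with rational center and rational radius less than $1/2$. Let $O$ be
the union of those translates $B+z$, $z\in\Z^d$, which lie in $\{V<0\}$. Let
$\tilde u$ be the largest subsolution which equals $u$ outside $O$. Then
$\tilde u-u$ is nonnegative, bounded and stationary, so
$\langle\tilde u\rangle\in\cE$. Since $\rho=-1$ in $O$, \eqref{ibp} gives
\[
0\le J(\langle\tilde u\rangle)-J(u)=\M[(\tilde u-u)\rho]=-\M[\tilde u-u].
\]
Thus, almost surely, $\tilde u=u$ for all such $B$.

Suppose that a $C^1$ function $\varphi$ touches $u$ strictly from below at $x_0$,
with $K(x_0,D\varphi(x_0))<V_-(x_0)$. Then $V(x_0)<0$. For small $\delta>0$,
replacing $u$ by $\max\{u,\varphi+\delta\}$ in a small rational ball around $x_0$
gives a larger subsolution, which is impossible. So $u$ is a viscosity solution.
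In particular, $K(x,Du)=V_-$ a.e.

If $u_1,u_2$ are minimizers, so is their average, because $J$ is linear and $\cE$
is convex. All three satisfy $K(x,Du)=V_-$ a.e., and strict convexity gives $Du_1=Du_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{stab}, a weak limit point of $Du^\e$ has the form $D\bar u$
with $\bar u\in\cE$. Since $\cJ^\e(u^\e)\ge\M[u^\e\rho]$, Lemmas \ref{lower} and
\ref{upper} show that $\bar u$ minimizes $J$. By Lemma \ref{uniq}, the whole family
converges weakly, and $K(x,D\bar u)=V_-$. Hence, by \eqref{almost},
\begin{multline*}
0\le\M\bigl[K(x,Du^\e)-K(x,D\bar u)-D_pK(x,D\bar u)\cdot(Du^\e-D\bar u)\bigr]\\
\le\M[e_\e]-\M\bigl[D_pK(x,D\bar u)\cdot(Du^\e-D\bar u)\bigr]\to0 .
\end{multline*}
Strict convexity implies that $Du^\e\to D\bar u$ in measure on $Q\times\Omega$.
Uniform integrability gives convergence in $L^s_\st$. The Poincar\'e inequality and
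tightness give the last assertion.
\end{proof}

\section{Lack of convergence}\label{s5}

\subsection{The plane}
Let $d=2$ and $\sigma>0$, and assume (I). We first show that the selection
functional is unbounded below.

\begin{lemma}\label{akt}
For large $t$, there is a stationary $\eta_0$-subsolution $\phi_t$ with
$|\phi_t|\le Ct$ and $\M[\phi_t\rho]\le-c\sqrt{\log t}$.
\end{lemma}

\begin{proof}
Put $\ell=\sqrt{\log t}$, and let $\xi^*$ be the Hardy--Littlewood maximal function
of $|\xi_t|$. Wiener's ergodic maximal inequality and Lemma \ref{fluct}(ii) give
$\|\xi^*\|_4\le C\ell$. For a large constant $A$, let $G=\{\xi^*\le A\ell\}$. Its
complement has density at most $CA^{-4}$, so $G\ne\emptyset$ almost surely. By the
pointwise inequality
\[
|h_t(x)-h_t(y)|\le C|x-y|\bigl(\xi^*(x)+\xi^*(y)\bigr),
\]
$h_t$ is $CA\ell$-Lipschitz on $G$. Let $\tilde h$ be its largest
$CA\ell$-Lipschitz extension from $G$, truncated at the level
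$\|h_t\|_\infty\le Ct$. This function is stationary, and $D\tilde h=\xi_t$ a.e.\ in
$G$. H\"older's inequality on the complement of $G$ gives
$\|D\tilde h-\xi_t\|_2\le C\ell/A$. Using \eqref{ibp} at time $t^2$, we obtain
\[
|\M[(\tilde h-h_t)\rho]|\le C\ell^2/A+C .
\]
We fix $A$ so large that, by Lemma \ref{fluct}(ii), $\M[\tilde h\rho]\ge c\ell^2$
for large $t$. Then $\psi=-c_1\tilde h/(CA\ell)$ is $c_1$-Lipschitz and
$\M[\psi\rho]\le-c\ell$. By \eqref{Pi} and $\|R\|_1<\infty$, we may take
$\phi_t=\Pi\psi$.
\end{proof}

We shall also use that, on any ergodic extension of $(\Omega,\Pb)$,
\begin{equation}\label{weak0}
\xi_t/\sqrt{\log t}\rightharpoonup0\quad\text{in }L^2_\st\quad\text{as }t\to\infty .
\end{equation}
Indeed, this family is bounded and has mean zero. For fixed $\theta$, the field
$\xi_t-S_\theta\xi_t=\xi_\theta-S_t\xi_\theta$ is bounded in $t$. So any weak limit
is invariant under $S_\theta$, and is therefore zero.

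\begin{proof}[Proof of Theorem \ref{T4}]
Identity \eqref{ibp} with $t=\e^{-2}$ gives $\M[u^\e\rho]\ge-C\sqrt{\log(1/\e)}$.
For $t=\e^{1/\nu-1}$, \eqref{Dup} gives $\cD^\e(\phi_t)\le C\e$, and so
\[
\M[u^\e\rho]\le\cJ^\e(u^\e)\le\cJ^\e(\phi_t)\le C-c\sqrt{\log(1/\e)} .
\]
This proves the first assertion.

\emph{Step 1: limit laws.} Let $\widetilde\Pb$ be a limit law along $\e_n$. After
passing to a subsequence, we have $m^{\e_n}\to m$ and $e_{\e_n}\to0$ in
$L^1_{\rm loc}$ almost surely. Fix a bounded metric on $C(\R^2)$, and take as
$\Psi(\omega,u)$ the distance from $u$ to $\{\langle u^{\e_n}\rangle(\cdot,\omega):n\ge n_0\}$.
This shows that, for $\widetilde\Pb$-a.e.\ $(\omega,u)$, a further subsequence of
$\langle u^{\e_n}\rangle(\cdot,\omega)$ converges to $u$. Fix such a pair and such
a subsequence. By \eqref{almost} and convexity, $u$ is a subsolution. Moreover,
$\e_nu^{\e_n}=\e_n\langle u^{\e_n}\rangle+\int_Q\e_nu^{\e_n}\to0$ locally uniformly.

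\emph{Step 2: local optimality.} Let $\eta,k>0$, and let $\phi$ be an
$\eta$-subsolution in a ball $B$. We claim that
\begin{equation}\label{local}
\begin{aligned}
\int_B[(u-\phi)_+]_k\,\rho\,dx&\le0\quad\text{if }u<\phi\text{ on }\partial B,\\
\int_B[(\phi-u)_+]_k\,\rho\,dx&\ge0\quad\text{if }u>\phi\text{ on }\partial B.
\end{aligned}
\end{equation}
Write $\e=\e_n$, with $n$ so large that $|\e u^\e|\le\eta$ in $B$. In
$B\cap\{m^\e>0\}$ we have $K(x,Du^\e)>-V-\e u^\e$. Hence
$K(x,Du^\e)\ge(V_--\eta)_+\ge K(x,D\phi)$ there, and convexity gives
\[
m^\e D_pH(x,Du^\e)\cdot(Du^\e-D\phi)\ge0\quad\text{a.e.\ in }B .
\]
Let $\zeta=[(\langle u^\e\rangle-\phi)_+]_k$ in the first case and
$\zeta=-[(\phi-\langle u^\e\rangle)_+]_k$ in the second. For large $n$, $\zeta$ has
compact support in $B$. Testing the second equation of \eqref{DP} with it gives
$\int_B(m^\e-1)\zeta\,dx\le0$. In the limit we get \eqref{local}.

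If the supersolution property failed at a point, the function $\varphi+\delta$
from the proof of Lemma \ref{uniq} would violate the second inequality in
\eqref{local}, on a small ball where $\rho=-1$. So $u$ is a viscosity solution
to \eqref{HJ}.

\emph{Step 3: the slope.} The measure $\widetilde\Pb$ is invariant under
$(\omega,u)\mapsto(T_z\omega,\langle u(\cdot+z)\rangle)$. As $\Pb$ is ergodic,
almost every ergodic component of $\widetilde\Pb$ has first marginal $\Pb$. We work
on such a component, on which the conclusions of Steps 1 and 2 hold almost surely,
and still write $\M$ for its mean. By \eqref{slope}, $u(x)=P\cdot x+o(|x|)$ with
$P=\M[Du]$. The conditional expectation of $u$ given $\omega$ is a subsolution, by
Jensen's inequality. Thus $P\in\cP_0$.

Suppose that $P\in\operatorname{int}\cP_\eta$ for some $\eta>0$. We may assume
$\eta\le\eta_0$. Choose $\delta\in(0,1/3)$ and an $\eta$-subsolution $v_0$ with
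stationary gradient such that $(1-3\delta)\M[Dv_0]=P$. Apply Lemma \ref{hat} to
$v=(u-(1-3\delta)v_0)/\delta$. Then
\[
w=u-(1-3\delta)v_0-\delta\hat v
\]
is stationary and has a bounded gradient. For large $t$ and $L$, set
\[
\phi=(1-3\delta)v_0+\delta\hat v+\delta\phi_t,\qquad
b_L=\delta\,\Pi\bigl(c_1(|x|-L)_+\bigr).
\]
Both $\phi+b_L$ and $\phi-b_L$ are convex combinations of $\eta$-subsolutions.
By \eqref{Pi}, $b_L=0$ in $B_L$. The stationary functions $u-\phi=w-\delta\phi_t$
and $R$ are sublinear. Hence, for fixed $\theta\in(0,1)$ and large $L$, we have
$|u-\phi|<b_L$ on $\partial B_{(1+\theta)L}$. Apply \eqref{local} in this ball to
$\phi+b_L$ and to $\phi-b_L$, and subtract. This gives
\[
\int_{B_L}[w-\delta\phi_t]_k\,\rho\,dx\le Ck\theta L^2 .
\]
Divide by $L^2$, and let $L\to\infty$ and then $\theta\to0$. The ergodic theorem yields
\[
\M\bigl[[w-\delta\phi_t]_k\,\rho\bigr]\le0\qquad\text{for all }k>0 .
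\]
Consequently, by Lemma \ref{akt}, the function
$\chi_t=[w-\delta\phi_t]_{t^2}+\delta\phi_t$ satisfies
\begin{equation}\label{contra}
\M[\chi_t\rho]\le-c\delta\sqrt{\log t}.
\end{equation}
On the other hand, for large $t$ we have $|\chi_t|\le2t^2$, $|D\chi_t|\le C$, and
$\chi_t=w$ in $\{|w|<t^2/2\}$. So $D\chi_t\to Dw$ strongly in $L^2_\st$. By
\eqref{ibp} at time $t^4$ and \eqref{weak0},
\[
\M[\chi_t\rho]=\M[D\chi_t\cdot\xi_{t^4}]+O(1)=o\bigl(\sqrt{\log t}\bigr).
\]
This contradicts \eqref{contra}. Finally, $|P|\ge c_1$ by \eqref{ball}.
\end{proof}

\subsection{The line}

\begin{proof}[Proof of Theorem \ref{T5}]
The stationary function $j^\e=\e^{-1}m^\e D_pH(x,u^\e_x)$ satisfies
$j^\e_x=m^\e-1$, and we take its continuous representative. We claim that
$|j^\e(0)|\to\infty$ in probability.

Fix $b>0$. The events $E_i^\e=\{|j^\e(i)|\le b\}$, $i\in\Z$, have a common
probability $\pi_\e$. By Theorem \ref{T1}, $j^\e(n)-j^\e(0)\to\int_0^n\rho\,dx$ in
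probability. Hence
\[
\limsup_{\e\to0}\Pb(E^\e_0\cap E^\e_n)\le\Pb\Bigl(\Bigl|\int_0^n\rho\,dx\Bigr|\le2b+1\Bigr).
\]
Since $\sigma>0$, the right-hand side tends to zero as $n\to\infty$, by the central
limit theorem for finitely dependent sequences. Bonferroni's inequality for
$E_n^\e,E^\e_{2n},\dots,E^\e_{kn}$, with $n\to\infty$, now gives
$k\limsup_{\e\to0}\pi_\e\le1$ for every $k$. This proves the claim.

Let $A_\e=\{j^\e(0)>0\}$. The oscillation of $j^\e$ on a fixed interval containing
$0$ is bounded in $L^1(\Omega)$. So, with probability tending to one, $j^\e$ has a
strict constant sign on that interval. In that case $m^\e>0$ a.e.\ there, so that
$|K(x,u^\e_x)-V_-|\le e_\e$, and $u^\e_x$ has the sign of $j^\e(0)$. With
Proposition \ref{stab}, we deduce that
\[
u^\e_x-\mathbf 1_{A_\e}p_+-\mathbf 1_{A^c_\e}p_-\to0\quad\text{in }L^1(\Omega\times(-L,L))
\quad\text{for every }L .
\]
This gives the first assertion. We also have
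$\Pb(A_\e\triangle T_1^{-1}A_\e)\to0$. Hence any weak limit of $\mathbf 1_{A_\e}$ in
$L^2(\Omega)$ is invariant, and is therefore a constant $\pi_+$. Passing to the
limit in $\M[u^\e_x]=0$ gives $\pi_+\M[p_+]+(1-\pi_+)\M[p_-]=0$. This determines
$\pi_+$, because $\M[p_-]<0<\M[p_+]$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
If \eqref{good} holds, we apply Theorem \ref{T3}. Otherwise $d\le2$, $\sigma>0$,
and (I) holds. Suppose that $\langle u^{\e_n}\rangle\to u$ in probability. Then
$u\in\cE$ by Proposition \ref{stab}, so $u$ is almost surely sublinear. This
contradicts Theorem \ref{T4} or Theorem \ref{T5}. The event that
$\langle u^{\e_n}\rangle$ converges in $C(\R^d)$ is invariant, and we have just seen
that its probability is not one. By ergodicity, it is zero.\qed

\section{An example}\label{s6}

\begin{proof}[Proof of Corollary \ref{cor}]
Conditions (H1)--(H3) hold, $\lambda=0$, and $\M[V_-]>0$. The mass
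$\int_{[0,L)^d}m\,dx$ is an increasing function of the edge variables, and opening
an interior edge raises it by at least a fixed positive amount. Bessel's
inequality for the centered edge variables gives $\sigma>0$. This settles $d=1$.

The set $\{V\ge0\}$ is the closed $\frac14$-neighborhood of $\mathcal O$, and its
components correspond to the open clusters. Below the critical parameter
$\mathsf p_c$, cluster diameters have exponential tails \cite{G}, so (I) holds.
Recall that $\mathsf p_c=1/2$ for $d=2$.

It suffices to check (C) for lattice points $x,y$ with $n=|x-y|\ge2$. For
$\delta\le1$, an open edge has $\tau_\delta$-length $\delta$ and a closed edge has
length at most $C$. As $\tau_\delta(x,y)\le Cn$, events of probability $O(1/n)$ can
be ignored.

Let $d=2$ and $\mathsf p\ge1/2$. By \cite{CCD} and monotonicity in $\mathsf p$, the
least number of closed edges on a path from $x$ to $y$ has expectation at most
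$C\log n$. By the Russo--Seymour--Welsh theorem \cite{G}, there is $N_0$ such that,
with probability $1-O(1/n)$, an open circuit surrounds $x$ and $y$ within distance
$n^{N_0}$. An optimal path can then be chosen self-avoiding and not leaving the
region bounded by the circuit. Hence $\E\,\tau_\delta(x,y)\le C\log n$ for
$\delta\le n^{-2N_0}$.

Let $d\ge3$ and $\mathsf p>\mathsf p_c$. The distance from a vertex to the infinite
cluster has all moments. By \cite{AP}, the probability that two vertices at
distance $\ell$ are connected, but not by an open path of length $C\ell$, is
exponentially small in $\ell$. Hence $\E\,\tau_\delta(x,y)\le C$ for $\delta\le1/n$.
In both cases (C) holds, and the statements on convergence follow from
Theorem \ref{T2}.

It remains to show that $\bigcup_{\eta>0}\cP_\eta$ is dense in $\cP_0$; as the
sets $\cP_\eta$ are convex and nested, Theorem \ref{T4} then gives $P\in\partial\cP_0$.
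For small $\delta>0$, let $\vartheta$ be continuous, with
$\vartheta(t+1)=\vartheta(t)+1$, equal to $(1-\delta)t$ on $[-\frac13,\frac13]$ and
affine on $[\frac13,\frac23]$. Set $\Theta(x)=(\vartheta(x_1),\vartheta(x_2))$. This
map is $(1+2\delta)$-Lipschitz and moves points by $O(\delta)$. Moreover,
$\dist(\Theta(x),\mathcal O)\le(1-\delta)\dist(x,\mathcal O)$ if
$\dist(x,\mathcal O)\le\frac13$. It follows that
\[
V_-\circ\Theta\le(1+C\delta)(V_--a\delta/4)_+ .
\]
So, if $v$ is a subsolution with stationary gradient of mean $P$, then
$(1-C\delta)\,v\circ\Theta$ is an $a\delta/4$-subsolution with stationary gradient
of mean $(1-C\delta)P$.
\end{proof}

\end{document}
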